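\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short proof of the existence of $B_{h}[1]$-sets which are asymptotic bases of order $2h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fix an integer $h \ge 2$. A $B_{h}[1]$-set is a set of positive integers in which a sum of $h$ elements determines its terms up to order. Kiss and S\'andor showed, using the Kim--Vu inequality, that such a set can be an asymptotic basis of order $2h$. We give a short, self-contained proof of their theorem, based on a union bound and a greedy covering.
\end{abstract}

\section{Introduction}

Throughout the paper $h \ge 2$ is a fixed integer, and $[u,v]$ denotes an interval of integers. For a set $A$ of positive integers, write $R_{k,A}(n)$ for the number of representations
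\[
n = a_{1} + \dots + a_{k}, \qquad a_{1} \le \dots \le a_{k}, \qquad a_{1}, \dots, a_{k} \in A.
\]
We call $A$ a $B_{h}[1]$-set if $R_{h,A}(n) \le 1$ for all $n$, and an asymptotic basis of order $k$ if $R_{k,A}(n) \ge 1$ for all large $n$. The $B_{2}[1]$-sets are the Sidon sets.

The question whether a Sidon set can be an asymptotic basis of order $3$ was raised by Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS}. Order $7$ was reached by Deshouillers and Plagne \cite{DP}, order $5$ by Kiss \cite{Ki}, and order $4$ by Cilleruelo \cite{Ci} and by Kiss, Rozgonyi and S\'andor \cite{KRS}. Pilatte \cite{Pi} answered the question affirmatively with the help of a deep theorem of Sawin on function fields; see also Niu \cite{Ni}. For general $h$, Kiss and S\'andor obtained order $2h+1$ in \cite{KS1} and the following result in \cite{KS2}.

\begin{thm}[Kiss and S\'andor]
Let $h \ge 2$. Then some $B_{h}[1]$-set is an asymptotic basis of order $2h$.
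\end{thm}

Their proof starts from an infinite random set and deletes the elements which create repeated sums. To see that every large integer keeps a representation, they need a lower bound for random representation functions, a sunflower-type argument, the Kim--Vu inequality, and a long case analysis of the expectations of partial derivatives. Pilatte remarks that a modification of his method should give order $2h-1$ for every $h$, but does not carry this out; that route would again rest on Sawin's theorem.

The proof given here uses none of these tools and quotes no earlier result. The set is built one element at a time and nothing is deleted. At each stage we adjoin many small elements, whose $(2h-1)$-fold sums form a dense set $S$, and then comparatively few further elements $y$, so that the translates $S+y$ cover a long interval. The key observation is that a large $y$ can create a repeated sum only together with another large element. Large elements are scarce, so for each $n$ in the interval at least half of the candidates $y \in n - S$ remain available.

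The ingredients are classical. Lemma 1 refines the count behind the greedy construction of $B_{h}[1]$-sets due to Erd\H{o}s and to Mian and Chowla (see \cite{Cg}). The greedy choice of translates in Lemma 3 is Lorentz's method for additive complements \cite{Lo}. Constructing a basis by successive finite extensions is also a familiar device, see for instance Nathanson \cite{Na}. What appears to be new is their combination through the observation above.

The argument does not reach order $2h-1$, because the sums of $2h-2$ small elements are too few to beat the bound in Lemma 1. This leaves the following question.

\begin{prob}
Is there a comparably simple construction of a $B_{h}[1]$-set which is an asymptotic basis of order $2h-1$?
\end{prob}

\section{An auxiliary tool}

Let $B$ be a nonempty $B_{h}[1]$-set. A positive integer $x$ is \emph{free} for $B$ if $x \notin B$ and $B \cup \{x\}$ is a $B_{h}[1]$-set. Otherwise it is \emph{blocked}.

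\begin{lem}
Let $B$ be a nonempty $B_{h}[1]$-set with $|B| \le m$.
\begin{itemize}
\item[(i)] At most $hm^{2h-1}$ positive integers are blocked.
\item[(ii)] If at most $l$ elements of $B$ exceed $N$, then at most $hlm^{2h-2}$ integers greater than $hN$ are blocked.
\end{itemize}
\end{lem}

\subsection{Proof of Lemma 1}

Every blocked $x$ satisfies an equation
\begin{equation}\label{block}
dx + b_{1} + \dots + b_{h-d} = a_{1} + \dots + a_{h}, \qquad 1 \le d \le h, \quad a_{i}, b_{j} \in B.
\end{equation}
Indeed, if $x \in B$, take all terms equal to $x$. If $x \notin B$, two different multisets of $h$ elements of $B \cup \{x\}$ have the same sum. As long as $x$ occurs in both, replace one copy in each by a fixed element of $B$. The multisets stay different and their sums stay equal. Since $B$ is a $B_{h}[1]$-set, in the end $x$ occurs in exactly one of them, which gives \eqref{block}.

In \eqref{block}, $x$ is determined by $d$, by $a_{1}$, and by at most $2h-2$ further elements of $B$. This proves (i). If $x > hN$, then some $a_{i}$ exceeds $N$, and we may take it to be $a_{1}$. There are then at most $l$ choices for $a_{1}$, which proves (ii). \qed

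\section{Proof of Theorem 1}

\subsection{Outline of the proof}

Fix the constants $r = 2h-1$ and $q = 8h(2r)^{r}$. With a positive integer $k$ we associate
\[
m = qk, \qquad N = 2hm^{r}, \qquad I_{k} = [3hN,\ 3hq^{r}N].
\]
Replacing $k$ by $qk$ multiplies $N$ by $q^{r}$, so $I_{qk}$ begins where $I_{k}$ ends. Each stage of the construction consists of the following two steps.

\begin{lem}
Let $B$ be a nonempty $B_{h}[1]$-set with $|B| \le k$. There is a set $X \subseteq [1,N]$ with $|X| = m/2$ such that $B \cup X$ is a $B_{h}[1]$-set and the set $S$ of sums of $r$ distinct elements of $X$ satisfies $|S| \ge 2N/q$.
\end{lem}

\begin{lem}
There is a positive integer $k_{0} = k_{0}(h)$ with the following property. If $k \ge k_{0}$ and $B$, $X$, $S$ are as in Lemma 2, then there is a set $Y$ with $|Y| = k$ such that $B \cup X \cup Y$ is a $B_{h}[1]$-set and $I_{k} \subseteq S + Y$.
\end{lem}

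Note that $|B \cup X \cup Y| \le 2k + m/2 \le m$. Thus, for $k \ge k_{0}$, every nonempty $B_{h}[1]$-set with at most $k$ elements extends to a $B_{h}[1]$-set with at most $qk$ elements whose $2h$-fold sums cover $I_{k}$. Start from $\{1\}$, apply this with $k = k_{0}, qk_{0}, q^{2}k_{0}, \dots$, and let $A$ be the union of the resulting increasing chain of sets. A repeated sum involves only finitely many elements, so $A$ is a $B_{h}[1]$-set. The intervals $I_{k_{0}}, I_{qk_{0}}, \dots$ contain all large integers, so $A$ is an asymptotic basis of order $2h$. Theorem 1 therefore follows from the two lemmas.

\subsection{Proof of Lemma 2}

Choose $x_{1}, \dots, x_{m/2}$ in turn, taking $x_{i}$ uniformly at random among the integers in $[1,N]$ which are free for $B \cup \{x_{1}, \dots, x_{i-1}\}$. This set has at most $m$ elements, so by Lemma 1(i) there are always at least $N - hm^{r} = N/2$ choices. Put $X = \{x_{1}, \dots, x_{m/2}\}$. In every outcome, $|X| = m/2$ and $B \cup X$ is a $B_{h}[1]$-set.

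For an $r$-element set $P \subseteq [1,m/2]$, let $\sigma_{P} = \sum_{i \in P} x_{i}$. Let $Q \ne P$ be another such set, and let $i$ be the largest index lying in exactly one of $P$ and $Q$. After the common terms are cancelled, the equation $\sigma_{P} = \sigma_{Q}$ determines $x_{i}$ from $x_{1}, \dots, x_{i-1}$. Hence it holds with probability at most $2/N$. There are at most $m^{r}$ sets $Q$, so for each $P$,
\[
\mathbb{P}(\sigma_{P} = \sigma_{Q} \text{ for some } Q \ne P) \le \frac{2m^{r}}{N} = \frac{1}{h} \le \frac{1}{2}.
\]
By linearity of expectation, in some outcome at least half of the sums $\sigma_{P}$ differ from all the others. For this outcome,
\[
|S| \ge \frac{1}{2}\binom{m/2}{r} \ge \frac{1}{2}\left(\frac{m}{2r}\right)^{r} = \frac{2N}{q},
\]
as required. \qed

\subsection{Proof of Lemma 3}

Let $M = 3hq^{r}N$ be the right endpoint of $I_{k}$, and put $\delta = N/(qM) = 1/(3hq^{2h})$. We start with $Y = \emptyset$ and adjoin $k$ elements one at a time, each free for the current set $B \cup X \cup Y$.

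At every step this set has at most $m$ elements. At most $2k$ of them exceed $N$, because $X \subseteq [1,N]$. By Lemma 1(ii), the number of blocked integers greater than $hN$ is at most
\[
2hkm^{r-1} = N/q.
\]
On the other hand, let $n \in I_{k}$. Since $S \subseteq [1,(2h-1)N]$, the integers $n - s$ with $s \in S$ all lie in $[hN+1, M]$, and there are at least $2N/q$ of them. So at least $N/q = \delta M$ of them are free. In other words,
\begin{equation}\label{cover}
\text{every } n \in I_{k} \text{ lies in } S + y \text{ for at least } \delta M \text{ free integers } y \in [1,M].
\end{equation}

Let $U = I_{k} \setminus (S+Y)$ be the part of $I_{k}$ not yet covered. Summing \eqref{cover} over $n \in U$ and averaging over $y$, we find a free $y$ with $|U \cap (S+y)| \ge \delta |U|$. Adjoin this $y$ to $Y$. After $k$ steps,
\[
|U| \le M(1-\delta)^{k} = 6h^{2}q^{2r}k^{r}(1-\delta)^{k}.
\]
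As $q$, $r$ and $\delta$ depend only on $h$, the right-hand side is less than $1$ for all $k \ge k_{0}(h)$. Then $U$ is empty. This proves Lemma 3, and with it Theorem 1. \qed

\bigskip

\noindent \textbf{Remark.} The proof in \cite{KS2} also yields $R_{2h,A}(n) \gg n^{1/(4h-1)}$ for large $n$. A small change above gives $R_{2h,A}(n) \gg n^{1/(2h-1)}$, with an implied constant depending only on $h$. Let $\rho(n)$ be the number of $y \in Y$ with $n \in S+y$, give $n \in I_{k}$ the weight $2^{-\rho(n)}$, and use the total weight $W$ in place of $|U|$. By \eqref{cover}, for some free $y$ the set $I_{k} \cap (S+y)$ has weight at least $\delta W$, and adjoining $y$ halves the weight of this set. After $k$ steps, $2^{-\rho(n)} \le W \le M(1-\delta/2)^{k}$. Hence, for large $k$, we have $\rho(n) \gg k \gg n^{1/r}$ for all $n \in I_{k}$. The $\rho(n)$ representations so obtained are different, since $y$ is the largest term of each.

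\end{document}
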